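\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\nw}{nw}
\DeclareMathOperator{\weight}{w}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\rk}{rk}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\mysubsection}[1]{\medskip\noindent{\bf #1}\smallskip}

\title[Weak separation in finite powers]{Weak separation in finite powers and countable net weight: ZFC examples of size $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juh\'asz, Soukup and Szentmikl\'ossy showed that, under $MA_{\omega_1}$, a Hausdorff space of size and weight $\omega_1$ has a countable network if none of its finite powers contains an uncountable weakly separated subspace. We prove in ZFC that no bounded number of powers is enough, not even for finding an uncountable subspace with a countable network.

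For every $N\ge 1$ we construct a first countable 0-dimensional $T_2$-space $X$ of size $\omega_1$ such that $X^N$ has no uncountable weakly separated subspace, while $Y^{N+1}$ has an uncountable discrete subspace for every uncountable $Y\subset X$. These properties survive in all extensions that preserve $\omega_1$. In particular, no uncountable subspace of $X$ is weakly separated and none belongs to the class $C(\omega_1)$.
\end{abstract}

\maketitle

\section{Introduction}

We use \cite{Kunen} as our reference for set theory and \cite{Juh} for cardinal functions. All our theorems are proved in ZFC.

A space $Y$ is \emph{weakly separated} if its points can be given neighborhoods $U(y)$ so that no two distinct points $x,y$ satisfy both $x\in U(y)$ and $y\in U(x)$. Discrete, left-separated and right-separated spaces are examples, and so is the Sorgenfrey line. Following Tkachenko \cite{Tka}, $R(X)$ denotes the supremum of the sizes of the weakly separated subspaces of $X$. Thus $R(X)=\omega$ says that among any $\omega_1$ points with prescribed neighborhoods there are two that lie in each other's neighborhoods. Such a space is hereditarily separable and hereditarily Lindel\"of.

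Asking for $\omega_1$ such points instead of two defines the class $C(\omega_1)$, introduced in \cite{HK} and \cite{RH} and studied in \cite{JSS} and \cite{DJ}. This class is closed under finite products, as one sees by thinning out one coordinate at a time. Hence
\[
\nw(X)=\omega\ \to\ X\in C(\omega_1)\ \to\ R(X^\omega)=\omega\ \to\ \cdots\ \to\ R(X^2)=\omega\ \to\ R(X)=\omega .
\]
Here $R(X^\omega)=\omega$ is equivalent to $R(X^N)=\omega$ for all finite $N$. Tkachenko asked whether $R(X^\omega)=\omega$, or just $R(X)=\omega$, implies $\nw(X)=\omega$. The following results form the background of this paper.

\begin{enumerate}[(a)]
\item Consistent counterexamples were given in \cite{HJ,Cie,To89,JSS94,HK}. It is recorded in \cite{JSS} that no ZFC example with $R(X)=\omega<\nw(X)$ was known.

\item Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS}: under CH every regular space in $C(\omega_1)$ has a countable network. Dow and Juh\'asz \cite{DJ}: this remains true after adding Cohen reals, but it fails in ZFC for Hausdorff spaces.

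\item\label{it:MA} Juh\'asz, Soukup and Szentmikl\'ossy \cite[Section 2]{JSS96}: a $T_2$-space $X$ satisfies $R(X^\omega)=\omega$ iff some c.c.c.\ forcing gives it a countable network. If $MA_{\omega_1}$ holds and $|X|+\weight(X)\le\omega_1$, then $R(X^\omega)=\omega$ iff $\nw(X)=\omega$.

\item\label{it:forced} The same authors \cite[Theorem 3.1]{JSS96}: for every $N$ there is a c.c.c.\ forcing that adds a first countable 0-dimensional space $X$ with $R(X^N)=\omega<R(X^{N+1})$.

\item\label{it:Gr} Gruenhage \cite{Gr}: under PFA, a cometrizable space has a countable network unless it has an uncountable subspace that is discrete or embeds into the Sorgenfrey line. His \emph{basis conjecture} (see \cite{GM}) says that, under PFA, every uncountable first countable regular space has an uncountable subspace that is discrete or embeds into the real line or the Sorgenfrey line. Moore's L-space \cite{Mo} shows that first countability cannot be omitted here. Being non-separable, however, it has an uncountable weakly separated subspace.
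\end{enumerate}

In view of (\ref{it:MA}) and (\ref{it:Gr}), it is natural to hope that a strong forcing axiom eliminates the examples in (\ref{it:forced}), so that the whole chain of implications collapses for regular spaces of size and weight $\omega_1$. Our main result shows that its lower part is strict at every level in ZFC. This happens for first countable spaces and, moreover, for all their uncountable subspaces at once.

\begin{theorem}\label{tm:main}
For every integer $N\ge1$ there is a first countable 0-dimensional $T_2$-space $X$ with $|X|=\weight(X)=\omega_1$ such that
\begin{enumerate}[\rm(1)]
\item $R(X^N)=\omega$;
\item every uncountable $Y\subset X$ has a subspace $Z$ for which $Z^{N+1}$ contains an uncountable closed discrete set.
\end{enumerate}
Both properties remain true of $X$ in every extension of the universe that preserves $\omega_1$.
\end{theorem}

By (\ref{it:MA}), the exponent $N$ in (1) cannot be raised to $\omega$ in ZFC for a space of size and weight $\omega_1$ without a countable network. So Theorem \ref{tm:main} and (\ref{it:MA}) together determine exactly for which exponents Tkachenko's question can have a positive answer at $\omega_1$: consistently for $\omega$, and never for a finite one. Our theorem has no bearing on larger spaces with $R(X^\omega)=\omega$.

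\begin{corollary}\label{co:basis}
There is an uncountable first countable regular space in which no uncountable subspace is weakly separated and no uncountable subspace belongs to $C(\omega_1)$.
\end{corollary}

Thus the basis conjecture fails even if the discrete space and the Sorgenfrey line are replaced by all weakly separated spaces, and the real line by all members of $C(\omega_1)$.

\begin{corollary}\label{co:powers}
For every $N\ge 1$ there is a first countable regular space $Z$ such that $Z^N$ is hereditarily separable and hereditarily Lindel\"of, while $Z^{N+1}$ has an uncountable closed discrete subset.
\end{corollary}

For $N=1$ the Sorgenfrey line has the properties in Corollary \ref{co:powers}. Under CH, spaces whose $N$th power is hereditarily Lindel\"of and whose next power is not Lindel\"of go back to Michael \cite{Mi}.

The construction owes its basic tools, walks along ladders and oscillation, to Todorcevic \cite{To87,To89}. Their use for building a ZFC space on $\omega_1$ goes back to Moore \cite{Mo}. We let two ordinals descend along their ladders simultaneously, and count how often the order of the reals attached to them is reversed. Section 2 shows that this count can be controlled in every uncountable set. In Section 3 the count is used to issue finite ``passes'', each of which can be used by at most $N$ points at a time, and the passes define the topology. Section 4 treats the powers of the resulting space.

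We could not decide the following two questions.
\begin{enumerate}[(1)]
\item Is there in ZFC a non-metrizable \emph{compact} $T_2$-space $X$ with $R(X)=\omega$?
\item Todorcevic conjectured that the open graph axiom can hold for all regular spaces of countable spread, see \cite{COR}. Does PFA imply it for our space $X$ when $N=1$? For $N\ge2$ it does, by \cite[Corollary 5.4]{COR}.
\end{enumerate}

\section{Parallel walks and their oscillation}

For $0<\alpha<\omega_1$ fix a \emph{ladder} $\langle\alpha[k]:k<\omega\rangle$. It is constant with value $\alpha-1$ if $\alpha$ is a successor, and it is strictly increasing and cofinal in $\alpha$ if $\alpha$ is a limit. In both cases $\alpha=\sup_k(\alpha[k]+1)$, so distinct non-zero ordinals have distinct ladders. We also put $0[k]=0$. For $s=\langle k_0,\dots,k_{i-1}\rangle$ we write $\alpha[s]=\alpha[k_0]\dots[k_{i-1}]$, with $\alpha[\emptyset]=\alpha$.

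Fix also pairwise distinct reals $r_\alpha\in2^\omega$ for $\alpha<\omega_1$, such that $r_\alpha(0)=0$ iff $\alpha=0$. For $\alpha\ne\beta$ let $\sg(\alpha,\beta)=1$ if $r_\alpha$ precedes $r_\beta$ lexicographically, and $\sg(\alpha,\beta)=-1$ otherwise.

\begin{definition}
For $n\le\omega$ we write $\alpha\equiv_n\beta$ iff
\[
r_{\alpha[s]}\rest n=r_{\beta[s]}\rest n\quad\text{for all } s\in n^{<\omega}.
\]
We let $d(\alpha,\beta)$ be the largest $n\le\omega$ with $\alpha\equiv_n\beta$.
\end{definition}

These equivalence relations become finer as $n$ grows. The relation $\equiv_0$ is trivial, $\equiv_\omega$ is equality, and $d(\alpha,\beta)$ is finite for $\alpha\ne\beta$.

\begin{fact}\label{fc:equiv}
\begin{enumerate}[\rm(i)]
\item If $\alpha\equiv_n\beta$ and $k<n$, then $\alpha[k]\equiv_n\beta[k]$.
\item If $\alpha\equiv_n\beta$ and $n>0$, then $\alpha=0$ iff $\beta=0$.
\item For $n<\omega$ the relation $\equiv_n$ has countably many classes.
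\end{enumerate}
\end{fact}

\begin{proof}
Items (i) and (ii) are immediate. For (iii), the tree $\{s\in n^{<\omega}:\alpha[s]\ne0\}$ is finitely branching and has no infinite branch, so it is finite. This tree, labelled with the strings $r_{\alpha[s]}\rest n$, determines the class of $\alpha$.
\end{proof}

\begin{definition}\label{df:walk}
Let $n\le\omega$ and $\alpha\not\equiv_n\beta$. The \emph{$n$-walk} of $(\alpha,\beta)$ is the sequence $\langle(\alpha_i,\beta_i):i\le\ell\rangle$ obtained as follows. Start with $(\alpha_0,\beta_0)=(\alpha,\beta)$. If $\alpha_i,\beta_i\ne0$ and there is $k<n$ with $\alpha_i[k]\not\equiv_n\beta_i[k]$, let $k_i$ be the least such $k$ and put
\[
(\alpha_{i+1},\beta_{i+1})=(\alpha_i[k_i],\beta_i[k_i]).
\]
Otherwise stop, with $\ell=i$. We call $\ell$ the \emph{length} of the walk, the $k_i$ its \emph{indices}, and $(\alpha_i,\beta_i)$ its pair \emph{at depth} $i$. The \emph{oscillation} of the walk is the positive integer
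\[
\osc_n(\alpha,\beta)=1+\big|\{i<\ell:\sg(\alpha_i,\beta_i)\ne\sg(\alpha_{i+1},\beta_{i+1})\}\big|.
\]
\end{definition}

Note that $\alpha_i\not\equiv_n\beta_i$ for all $i\le \ell$, and that the $n$-walk of $(\alpha_i,\beta_i)$ is a final segment of the $n$-walk of $(\alpha,\beta)$. When $n=\omega$ we drop it from this and all later notation. A walk, that is an $\omega$-walk, stops exactly when one of the two ordinals is $0$. Clearly $\osc(\alpha,\beta)=\osc(\beta,\alpha)$.

\mysubsection{Routes}

A \emph{route} of length $h\ge1$ is a sequence $t=\langle c_0,\dots,c_{h-1}\rangle$ of finite, possibly empty, sequences of countable ordinals. We say that $\alpha$ \emph{reaches $\mu$ along $t$} if there are ordinals
\[
\alpha=\alpha^0,\ \alpha^1,\ \dots,\ \alpha^h=\mu
\]
such that, for each $l<h$, we have $\alpha^l\ne0$ and $c_l{}^\frown\langle\alpha^{l+1}\rangle$ is an initial segment of the ladder of $\alpha^l$. The $\alpha^l$ are the \emph{nodes} of $\alpha$ along $t$, and $\alpha^{h-1}$ is its \emph{gate}. Routes can be concatenated in the obvious way.

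Since $\alpha^{l+1}=\alpha^l[\,|c_l|\,]$, each node determines all later ones. This gives the following.

\begin{fact}\label{fc:route}
Suppose that $\alpha$ reaches $\mu$ and $\beta$ reaches $\nu$ along the same route of length $h$.
\begin{enumerate}[\rm(i)]
\item If their gates are distinct, then $\alpha^l\ne\beta^l$ for all $l<h$.
\item If $\mu\ne\nu$, then the walk of $(\alpha,\beta)$ begins with $\langle(\alpha^l,\beta^l):l\le h\rangle$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lm:branch}
Let $1\le K<\omega$ and $j<\omega$, and let $\mathcal A\subset(\omega_1)^K$ be an uncountable family of tuples with pairwise disjoint ranges. Then there are routes $t_0,\dots,t_{K-1}$, all of length greater than $j$, and an uncountable $B\subset\omega_1$ with the following property. For each $\mu\in B$ there are infinitely many $\delta$ for which some $a\in\mathcal A$ satisfies
\[
\text{$a(i)$ reaches $\mu$ along $t_i$ with gate $\delta$, for every $i<K$.}
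\]
\end{lemma}

\begin{proof}
First let $j=0$. For each limit $\delta<\omega_1$ choose $a_\delta\in\mathcal A$ with all coordinates above $\delta$. Starting from $a_\delta(i)$, pass repeatedly to the first term of the ladder that is $\ge\delta$, until $\delta$ is reached. The terms skipped at the successive steps form a route along which $a_\delta(i)$ reaches $\delta$, and all of them are below $\delta$. By Fodor's theorem there is a stationary set $S$ of limit ordinals on which these $K$ routes are constant, say $u_0,\dots,u_{K-1}$.

Call a finite sequence \emph{popular} if it is an initial segment of the ladders of uncountably many $\delta\in S$. Let $\gamma<\omega_1$. For $\delta\in S$ with $\delta>\gamma$, consider the shortest initial segment of the ladder of $\delta$ that contains a term $\ge\gamma$. By Fodor's theorem this segment is constant on a stationary set, so some popular sequence has a term $\ge\gamma$. Hence the tree of popular sequences is uncountable, and there is a popular $c$ such that
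\[
B=\{\mu: c^\frown\langle\mu\rangle\text{ is popular}\}
\]
is uncountable. This $B$ and the routes $t_i=u_i{}^\frown\langle c\rangle$ are as required.

Now suppose that $t_0,\dots,t_{K-1}$ and $B$ work for $j$. Apply the case $j=0$, $K=1$ to the set $B$, obtaining a route $t$ and a set $B'$. Then the routes $t_i{}^\frown t$ and the set $B'$ work for $j+1$.
\end{proof}

\begin{lemma}\label{lm:osc}
If $A\subset\omega_1$ is uncountable, then the set
\[
O(A)=\{\osc(\alpha,\beta):\alpha,\beta\in A,\ \alpha\ne\beta\}
\]
contains arbitrarily long intervals of integers.
\end{lemma}

\begin{proof}
We show that for every uncountable $A$ there are an uncountable $B$ and an $s<\omega$ such that
\begin{equation}\label{eq:osc}
g\in O(B)\quad\text{implies}\quad g+s,\ g+s+1\in O(A).
\end{equation}
The lemma then follows by induction on the length of the interval, for all $A$ simultaneously.

Lemma \ref{lm:branch} gives a route $t$, of length $h$ say, and an uncountable $B$ such that each $\mu\in B$ is reached along $t$ by two ordinals $\alpha_\mu,\beta_\mu\in A$ with distinct gates. Then $\alpha_\mu^l\ne\beta_\mu^l$ for $l<h$. After thinning out $B$, there is $n<\omega$ such that, for each $l<h$, the strings $r_{\alpha^l_\mu}\rest n$ and $r_{\beta^l_\mu}\rest n$ are distinct and do not depend on $\mu\in B$. So $\varepsilon_l=\sg(\alpha^l_\mu,\beta^l_\nu)$ does not depend on $\mu,\nu\in B$. Let $s$ be the number of sign changes in $\langle\varepsilon_0,\dots,\varepsilon_{h-1}\rangle$.

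Take distinct $\mu,\nu\in B$. By Fact \ref{fc:route}, the walks of $(\alpha_\mu,\beta_\nu)$ and of $(\beta_\mu,\alpha_\nu)$ both have $(\mu,\nu)$ at depth $h$. Their earlier signs are $\langle\varepsilon_l:l<h\rangle$ and $\langle-\varepsilon_l:l<h\rangle$, respectively. Exactly one of $\varepsilon_{h-1}$ and $-\varepsilon_{h-1}$ differs from $\sg(\mu,\nu)$. Thus the two oscillations are $\osc(\mu,\nu)+s$ and $\osc(\mu,\nu)+s+1$, in some order. This proves \eqref{eq:osc}.
\end{proof}

\section{The topology}

From now on the integer $N\ge1$ is fixed.

\mysubsection{Passes}

\begin{definition}
A \emph{pass} $Q$ consists of a number $\rho=\rk Q<\omega$, its \emph{rank}, and a sequence $\langle Q_s:s<\omega\rangle$ of sets of binary strings of length $\rho$, such that
\[
|Q_s|\le N\ \text{ for all } s,\qquad Q_s=\emptyset\ \text{ for } s\ge\rho .
\]
We say that $Q$ \emph{admits} $\beta$ if $r_\beta\rest\rho\in Q_0$. The \emph{shift} $Q'$ of $Q$ is the pass of the same rank with $Q'_s=Q_{s+1}$. A \emph{table} of rank $\rho$ is a function that assigns a pass of rank $\rho$ to each binary string of length $\rho$.
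\end{definition}

For a positive integer $g$ let $v(g)$ be the exponent of $2$ in $g$. There are only finitely many tables of a given rank $\rho$. List them as $T^{\rho,0},\dots,T^{\rho,p-1}$, where $p$ depends on $\rho$, and put
\[
T_g=T^{\rho,i}\quad\text{if } g=2^\rho(2m+1)\text{ and } m\equiv i \pmod p .
\]
So $T_g$ has rank $v(g)$, and every table equals $T_g$ for all $g$ in some infinite arithmetic progression. We write $T_g(\beta)$ for $T_g(r_\beta\rest v(g))$. Lemma \ref{lm:osc} now yields the following.

\begin{corollary}\label{co:table}
For every table $T$ and every uncountable $B\subset\omega_1$ there are distinct $\mu,\nu\in B$ with $T_{\osc(\mu,\nu)}=T$.
\end{corollary}

We attach a pass to each pair, by recursion on the length of its $n$-walk.

\begin{definition}\label{df:P}
Let $n\le\omega$ and $\alpha\not\equiv_n\beta$. If the $n$-walk of $(\alpha,\beta)$ has length $0$, then $P_n(\alpha,\beta)$ is the unique pass of rank $0$. Otherwise let $(\alpha_1,\beta_1)$ be its pair at depth $1$, put $Q=P_n(\alpha_1,\beta_1)$ and $g=\osc_n(\alpha_1,\beta_1)$, and set
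\[
P_n(\alpha,\beta)=
\begin{cases}
Q' & \text{if $Q$ admits $\beta$ and $\rk Q\ge v(g)$,}\\
T_g(\beta) & \text{otherwise.}
\end{cases}
\]
\end{definition}

So a pass travels from the end of the walk towards its beginning, until it is refused or a pass of higher rank is issued. The next condition ensures that the pass at depth $j$ arrives at depth $0$. It does not mention the first coordinates of the pairs at depths less than $j$, which will be essential.

\begin{definition}\label{df:safe}
Let $\langle(\alpha_i,\beta_i):i\le\ell\rangle$ be the $n$-walk of $(\alpha,\beta)$ and let $j\le\ell$. Put $Q=P_n(\alpha_j,\beta_j)$ and $g=\osc_n(\alpha_j,\beta_j)$. The walk is \emph{$j$-safe} if, for all $s<j$,
\begin{enumerate}[(S1)]
\item $r_{\beta_{j-1-s}}\rest\rk Q\in Q_s$, and
\item $v(g+s)\le\rk Q$.
\end{enumerate}
Every walk is $0$-safe. We let $L_n(\alpha,\beta)$ be the largest $j\le\ell$ for which the $n$-walk of $(\alpha,\beta)$ is $j$-safe.
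\end{definition}

\begin{fact}\label{fc:safe}
If the $n$-walk of $(\alpha,\beta)$ is $j$-safe, then it is $i$-safe for all $i\le j$, and $\rk P_n(\alpha,\beta)=\rk P_n(\alpha_j,\beta_j)$.
\end{fact}

\begin{proof}
Let $j>0$. The case $s=0$ of (S1) and (S2) gives $P_n(\alpha_{j-1},\beta_{j-1})=Q'$. Moreover, $\osc_n(\alpha_{j-1},\beta_{j-1})$ is $g$ or $g+1$. So the walk is $(j-1)$-safe, and the passes at depths $j$ and $j-1$ have the same rank. Now use induction on $j$.
\end{proof}

\begin{fact}\label{fc:similar}
Suppose that $\langle(\alpha_i,\beta_i):i\le\ell\rangle$ is the $n$-walk of $(\alpha,\beta)$ and that $\langle(\alpha_i,x_i):i\le\ell\rangle$ is the $n'$-walk of $(\alpha,x)$. Suppose also that, for some $j>\ell$,
\[
r_{x_i}\rest j=r_{\beta_i}\rest j\ne r_{\alpha_i}\rest j\quad\text{for all } i\le\ell .
\]
Then $P_n(\alpha,\beta)=P_{n'}(\alpha,x)$, this pass has rank at most $\ell$, and $L_n(\alpha,\beta)=L_{n'}(\alpha,x)$.
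\end{fact}

\begin{proof}
The two walks have the same signs, hence the same oscillation at each depth. The oscillations at positive depths are at most $\ell$, so all passes that occur have rank at most $\ell$. Therefore Definitions \ref{df:P} and \ref{df:safe} use only the first $j$ digits of the reals $r_{\beta_i}$ and $r_{x_i}$, and these agree.
\end{proof}

\mysubsection{Neighborhoods}

The function $D$ defined next measures how close $\beta$ is to $\alpha$. The rank of the pass of $(\alpha,\beta)$ selects a smaller precision, at which the pair is examined again.

\begin{definition}\label{df:D}
We define $D_n(\alpha,\beta)$ by recursion on $n\le\omega$. If $\alpha\equiv_n\beta$, let $D_n(\alpha,\beta)=n$. Otherwise $n>0$, and we let
\[
D_n(\alpha,\beta)=\min\{d(\alpha,\beta),\ L_n(\alpha,\beta),\ D_m(\alpha,\beta)\},
\]
where $m$ is the largest integer with $m<n$ and $m\le\rk P_n(\alpha,\beta)$. Finally, with $D=D_\omega$, put
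\[
V_j(\alpha)=\{\beta<\omega_1: D(\alpha,\beta)\ge j\}\qquad(j<\omega).
\]
\end{definition}

It is immediate that
\begin{equation}\label{eq:bounds}
D_n(\alpha,\beta)\le\min\{n,d(\alpha,\beta)\},\qquad
D(\alpha,\beta)\le\rk P(\alpha,\beta)\ \text{ if }\alpha\ne\beta .
\end{equation}
In particular, the sets $V_j(\alpha)$ decrease with $j$ and their intersection is $\{\alpha\}$.

\begin{lemma}\label{lm:finite}
For all $n<\omega$ and $z,w<\omega_1$ there is $j<\omega$ such that $x\equiv_jw$ implies $D_n(z,x)=D_n(z,w)$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $z\equiv_nw$, take $j=n$. Otherwise let $\langle(z_i,w_i):i\le\ell\rangle$ be the $n$-walk of $(z,w)$, and let $m<n$ be as in Definition \ref{df:D}. Choose $j>\max\{n,\ell\}$ so large that $r_{z_i}\rest j\ne r_{w_i}\rest j$ for all $i\le\ell$ and that $j$ works for $D_m$.

Let $x\equiv_jw$. Then $d(z,x)=d(z,w)$. By Fact \ref{fc:equiv}, the $n$-walk of $(z,x)$ has the same length and indices as that of $(z,w)$, and its pairs $(z_i,x_i)$ satisfy $x_i\equiv_jw_i$. By Fact \ref{fc:similar} the two walks have the same pass and the same value of $L_n$. Hence $D_n(z,x)=D_n(z,w)$.
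\end{proof}

The next lemma is the reason why the sets $V_j(\alpha)$ will be clopen.

\begin{lemma}\label{lm:key}
If $z\ne w$, then there is $j<\omega$ such that $D(z,x)=D(z,w)$ for all $x\in V_j(w)$.
\end{lemma}

\begin{proof}
Let $\langle(z_i,w_i):i\le\ell\rangle$ be the walk of $(z,w)$, with indices $k_i$, and let $\rho=\rk P(z,w)\le\ell$. Using Lemma \ref{lm:finite}, choose $j<\omega$ so that
\begin{enumerate}[(i)]
\item $j>\ell$, and $j>k_i$ for all $i<\ell$;
\item $r_{z_i}\rest j\ne r_{w_i}\rest j$ for all $i\le\ell$;
\item $x\equiv_jw$ implies $D_\rho(z,x)=D_\rho(z,w)$.
\end{enumerate}
We prove by induction on $n\le\omega$ that, for all $x$,
\begin{equation}\label{eq:ind}
D_n(w,x)\ge j\quad\text{implies}\quad D_n(z,x)=D(z,w).
\end{equation}
The case $n=\omega$ is the lemma.

Assume that $D_n(w,x)\ge j$. By \eqref{eq:bounds} we have $n\ge j$ and $x\equiv_jw$. Together with (ii) this gives $d(z,x)=d(z,w)<j$. For $i\le\ell$ put $x_i=x[\langle k_0,\dots,k_{i-1}\rangle]$. Then $x_i\equiv_jw_i$ by Fact \ref{fc:equiv}. Consequently $z_i\not\equiv_nx_i$, and $x_i=0$ iff $w_i=0$. Recall also that
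\[
z_i[k]=w_i[k]\quad\text{whenever } i<\ell \text{ and } k<k_i .
\]

\smallskip
\noindent\emph{Case 1: $x_i[k]\equiv_nw_i[k]$ whenever $i<\ell$ and $k<k_i$.}

Then the $n$-walk of $(z,x)$ is $\langle(z_i,x_i):i\le\ell\rangle$. It does stop at depth $\ell$, because either $z_\ell=0$ or $w_\ell=x_\ell=0$. By Fact \ref{fc:similar} we have $L_n(z,x)=L(z,w)$ and $\rk P_n(z,x)=\rho$. Since $\rho\le\ell<n$, item (iii) yields
\[
D_n(z,x)=\min\{d(z,w),\ L(z,w),\ D_\rho(z,w)\}=D(z,w).
\]

\smallskip
\noindent\emph{Case 2: not Case 1.}

Let $\langle i,k\rangle$ be lexicographically least with $i<\ell$, $k<k_i$ and $x_i[k]\not\equiv_nw_i[k]$. Put $u=w_i[k]=z_i[k]$. By Fact \ref{fc:equiv}(i), applied backwards, $w_l\not\equiv_nx_l$ for all $l\le i$. So, by the minimality of $\langle i,k\rangle$, the $n$-walks of $(w,x)$ and of $(z,x)$ begin with
\[
(w_0,x_0),\dots,(w_i,x_i),(u,x_i[k])
\quad\text{and}\quad
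(z_0,x_0),\dots,(z_i,x_i),(u,x_i[k]),
\]
respectively. Thus they have the same second coordinates throughout, and they coincide from depth $i+1$ on, where $i+1\le\ell<j$.

As $w\not\equiv_nx$ and $D_n(w,x)\ge j$, the first of these walks is $j$-safe by Fact \ref{fc:safe}. Being $j$-safe depends only on the pair at depth $j$ and on the second coordinates, so the second walk is $j$-safe as well. By Fact \ref{fc:safe} again,
\[
\rk P_n(z,x)=\rk P_n(w,x).
\]
Hence the same $m<n$ occurs in the definitions of $D_n(z,x)$ and of $D_n(w,x)$. Now $D_m(w,x)\ge D_n(w,x)\ge j$, and the inductive hypothesis gives $D_m(z,x)=D(z,w)$. Finally,
\[
D(z,w)\le d(z,w)=d(z,x)<j\le L_n(z,x),
\]
and therefore $D_n(z,x)=D(z,w)$. This proves \eqref{eq:ind}.
\end{proof}

Given $i<\omega$ and $z,w<\omega_1$, Lemma \ref{lm:key} shows that some $V_j(w)$ is contained in $V_i(z)$ or disjoint from it, according as $w\in V_i(z)$ or not. (For $w=z$ take $j=i$.) So we have proved the following.

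\begin{theorem}\label{tm:top}
There is a topology on $\omega_1$ in which, for each $\alpha$, the sets $V_j(\alpha)$ with $j<\omega$ form a base of clopen neighborhoods of $\alpha$. The resulting space $X$ is first countable, 0-dimensional and $T_2$, and $\weight(X)\le\omega_1$.
\end{theorem}

\section{The finite powers of $X$}

\mysubsection{The $N$th power}

\begin{theorem}\label{tm:N}
$R(X^N)=\omega$.
\end{theorem}

\begin{proof}
Suppose that uncountably many points of $X^N$ are given, each with a neighborhood. We look for two of them that lie in each other's neighborhoods. By thinning out we may assume that, for a single $j<\omega$, the neighborhood of each given point $a$ contains $\prod_{i<N}V_j(a(i))$, and that each coordinate is either constant or one-to-one on the given points.

Discard the constant coordinates and thin out once more. We are left with an uncountable family $\mathcal A\subset(\omega_1)^K$ of tuples with pairwise disjoint ranges, where $1\le K\le N$. It suffices to find distinct $a,b\in\mathcal A$ such that
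\begin{equation}\label{eq:goal}
D(a(i),b(i))\ge j\quad\text{and}\quad D(b(i),a(i))\ge j\quad\text{for all } i<K.
\end{equation}

Apply Lemma \ref{lm:branch} to $\mathcal A$ and $j$, obtaining routes $t_i$ and a set $B$. Write the length of $t_i$ as $h_i+1$, so that $h_i\ge j$. For each $\mu\in B$ choose $2N+1$ distinct ordinals $\delta_{\mu,e}$ and tuples $a_{\mu,e}\in\mathcal A$, for $e\le2N$, such that $a_{\mu,e}(i)$ reaches $\mu$ along $t_i$ with gate $\delta_{\mu,e}$ for every $i<K$. The corresponding nodes are denoted by $a_{\mu,e}(i)^l$, so $a_{\mu,e}(i)^{h_i}=\delta_{\mu,e}$.

By Fact \ref{fc:equiv}(iii) we may thin out $B$ and find an integer $n>\max_ih_i$ such that
\begin{enumerate}[(i)]
\item for each $\mu\in B$, the strings $r_{\delta_{\mu,e}}\rest n$ with $e\le2N$ are pairwise distinct;
\item for all $e\le 2N$, $i<K$ and $l\le h_i$, the $\equiv_n$-class of $a_{\mu,e}(i)^l$ does not depend on $\mu\in B$.
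\end{enumerate}
For $e\le2N$ define a pass $Q^e$ of rank $n$ by
\[
Q^e_s=\big\{r_\xi\rest n:\ \xi=a_{\mu,e}(i)^{h_i-1-s}\text{ for some } i<K\text{ with } s<h_i\big\}.
\]
This is a pass because $K\le N$ and $h_i<n$, and by (ii) it does not depend on $\mu$. By (i) and (ii) there is a table $T$ of rank $n$ with
\[
T(r_{\delta_{\mu,e}}\rest n)=Q^e\quad\text{for all }\mu\in B\text{ and } e\le2N.
\]
Corollary \ref{co:table} provides distinct $\mu,\nu\in B$ such that $T_g=T$, where $g=\osc(\mu,\nu)=\osc(\nu,\mu)$. In particular, $v(g)=n$.

If $P(\mu,\nu)$ has rank at least $n$, then by (i) it admits at most $N$ of the ordinals $\delta_{\nu,e}$. Likewise, if $P(\nu,\mu)$ has rank at least $n$, then it admits at most $N$ of the ordinals $\delta_{\mu,e}$. The walk of $(\delta_{\mu,e},\delta_{\nu,e})$ has $(\mu,\nu)$ at depth $1$. Since there are $2N+1$ values of $e$, for one of them the second clause of Definition \ref{df:P} applies both to this pair and to its reverse. For this $e$,
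\begin{equation}\label{eq:issued}
P(\delta_{\mu,e},\delta_{\nu,e})=P(\delta_{\nu,e},\delta_{\mu,e})=Q^e .
\end{equation}

We claim that $a=a_{\mu,e}$ and $b=a_{\nu,e}$ satisfy \eqref{eq:goal}. They are distinct, as $\mu\ne\nu$. Fix $i<K$ and write $h=h_i$. By Fact \ref{fc:route}, the walk of $(a(i),b(i))$ runs through the pairs $(a(i)^l,b(i)^l)$ and has $(\delta_{\mu,e},\delta_{\nu,e})$ at depth $h$.

This walk is $h$-safe. Indeed, (S1) follows from \eqref{eq:issued} and the definition of $Q^e$. The oscillation at depth $h$ is $g$ or $g+1$, so the numbers occurring in (S2) lie between $g$ and $g+h$. As $v(g)=n$ and $h<2^n$, none of them is divisible by $2^{n+1}$, and (S2) follows.

Thus $L(a(i),b(i))\ge h\ge j$, and $\rk P(a(i),b(i))=n$ by Fact \ref{fc:safe}. Moreover $a(i)\equiv_nb(i)$ by (ii), so $d(a(i),b(i))\ge n$ and $D_n(a(i),b(i))=n$. Since $n>j$, we conclude that $D(a(i),b(i))\ge j$. By the symmetry in \eqref{eq:issued}, the same argument gives $D(b(i),a(i))\ge j$.
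\end{proof}

\mysubsection{The next power}

\begin{theorem}\label{tm:N+1}
Every uncountable $Y\subset X$ has a subspace $Z$ such that $Z^{N+1}$ contains an uncountable closed discrete set.
\end{theorem}

\begin{proof}
By Lemma \ref{lm:branch} there are a route $t=\langle c_0,\dots,c_{h-1}\rangle$ and an uncountable set $B$ such that each $\mu\in B$ is reached along $t$ by points $y_{\mu,0},\dots,y_{\mu,N}\in Y$ with pairwise distinct gates $\delta_{\mu,0},\dots,\delta_{\mu,N}$. Thin out $B$ so that, for some $j\ge h$, the strings $r_{\delta_{\mu,e}}\rest j$ with $e\le N$ are pairwise distinct and do not depend on $\mu$. Put
\[
Z_e=\{y_{\mu,e}:\mu\in B\},\qquad Z=\bigcup_{e\le N}Z_e,\qquad
F=\{\langle y_{\mu,0},\dots,y_{\mu,N}\rangle:\mu\in B\}.
\]
The set $F$ is uncountable, because $y_{\mu,e}$ determines $\mu$.

To see that $F$ is discrete, suppose that $\mu\ne\nu$ are in $B$ and $y_{\nu,e}\in V_j(y_{\mu,e})$ for all $e\le N$. Let $Q=P(\mu,\nu)$. For each $e$, the walk of $(y_{\mu,e},y_{\nu,e})$ has $(\mu,\nu)$ at depth $h$ and $(\delta_{\mu,e},\delta_{\nu,e})$ at depth $h-1$. It is $h$-safe because $j\ge h$. So $Q$ admits $\delta_{\nu,e}$ by (S1), and Fact \ref{fc:safe} and \eqref{eq:bounds} give
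\[
\rk Q=\rk P(y_{\mu,e},y_{\nu,e})\ge D(y_{\mu,e},y_{\nu,e})\ge j .
\]
Therefore $Q_0$ contains the $N+1$ distinct strings $r_{\delta_{\nu,e}}\rest\rk Q$, which contradicts the definition of a pass.

It remains to check that $F$ is closed in $Z^{N+1}$. For each $s\in\omega^{<\omega}$ the map $x\mapsto r_{x[s]}$ is continuous from $X$ to $2^\omega$, because $V_n(x)$ is contained in the $\equiv_n$-class of $x$. Taking $s=\langle|c_0|,\dots,|c_{h-2}|\rangle$, which sends $y_{\mu,e}$ to its gate, we see that each $Z_e$ is clopen in $Z$. Taking $s=\langle|c_0|,\dots,|c_{h-1}|\rangle$, we see that $\pi(y_{\mu,e})=r_\mu$ defines a continuous map on $Z$. Hence
\[
F=\{\langle x_0,\dots,x_N\rangle\in Z_0\times\dots\times Z_N:\ \pi(x_0)=\dots=\pi(x_N)\}
\]
is closed.
\end{proof}

We can now collect the results.

\begin{proof}[Proof of Theorem \ref{tm:main}]
Take the space $X$ of Theorem \ref{tm:top}. Items (1) and (2) are Theorems \ref{tm:N} and \ref{tm:N+1}. By (2) the space $X$ is not second countable, so $\weight(X)=\omega_1$.

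Let $W$ be an extension of the universe with the same $\omega_1$. Our ladders and reals meet the requirements of Section 2 in $W$ as well. The function $D$ is defined from them, and from the list of tables, by an absolute recursion. So the topology generated in $W$ by the sets $V_j(\alpha)$ is the one that our construction produces in $W$ from the same data. Theorems \ref{tm:N} and \ref{tm:N+1}, applied in $W$, show that it has properties (1) and (2) there.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{co:basis} and \ref{co:powers}]
Let $X$ be as in Theorem \ref{tm:main}. Since $X$ embeds into $X^N$, it has no uncountable weakly separated subspace. If an uncountable $Y\subset X$ belonged to $C(\omega_1)$, then so would $Y^{N+1}$. This is impossible, because $Y^{N+1}$ has an uncountable discrete subspace. So Corollary \ref{co:basis} holds.

For Corollary \ref{co:powers}, take the subspace $Z$ that (2) provides for $Y=X$. By (1), $Z^N$ has no uncountable left- or right-separated subspace, so it is hereditarily separable and hereditarily Lindel\"of.
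\end{proof}

Finally, $N$ can be recovered from any uncountable $Y\subset X$ as the largest $k$ with $R(Y^k)=\omega$. Consequently no uncountable space embeds into two of our spaces that were built for different values of $N$.

\end{document}
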